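# A short proof of the spectral transition for $-\Delta+|xy|^p-\lambda(x^2+y^2)^{p/(p+2)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barseghyan, Exner, Khrabustovskyi and Tater determined the spectrum of this operator above, at and below its critical coupling. We derive all four of their theorems from one exact identity, satisfied by an explicit positive function on the plane. The proof works for every $p>0$ and improves their eigenvalue bound. It also shows in a few lines that the critical operator has a negative eigenvalue, which had been conjectured on numerical evidence.

## 1. The theorem

Let $p>0$ and $a=p/(p+2)\in(0,1)$, and let $(r,\theta)$ be polar coordinates in the $(x,y)$-plane. By the Faris–Lavine theorem [6, Thm. X.38],
$$
L_\lambda=-\Delta+|xy|^p-\lambda r^{2a}
$$
is essentially self-adjoint on $C_c^\infty(\mathbb R^2)$. We write $L_\lambda$ for both the differential expression and its closure. By mollification, the domain contains $C_c^2(\mathbb R^2)$.

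Let $\gamma>0$ be the lowest eigenvalue of $-d^2/ds^2+|s|^p$ on $L^2(\mathbb R)$. Its eigenfunction $h$ is even, strictly positive and $C^2$, and
$$
h''(s)=(|s|^p-\gamma)\,h(s). \tag{1}
$$

**Theorem.** *Let $p>0$.*

**(a)** *If $\lambda>\gamma$, then $\operatorname{spec}L_\lambda=\mathbb R$.*

**(b)** *$L_\gamma$ is bounded below and $\operatorname{spec}_{\rm ess}L_\gamma=[0,\infty)$. Its negative spectrum is discrete and nonempty.*

**(c)** *If $0\le\lambda<\gamma$, then $L_\lambda$ has purely discrete spectrum $\mu_1\le\mu_2\le\cdots$. For all $\Lambda\ge0$ and $\sigma\ge0$,*
$$
\sum_{\mu_j<\Lambda}(\Lambda-\mu_j)^\sigma\le C_{p,\sigma}\,(\Lambda+1)^\sigma X^{1+1/p}\,(1+|\ln X|),
\qquad X=\frac{\Lambda+1}{\gamma-\lambda}. \tag{2}
$$

### Previous results

Simon [7, 8] treated $\lambda=0$. For $p\ge1$, Exner and Barseghyan [4] located the transition at $\lambda=\gamma$: the spectrum is discrete for $\lambda<\gamma$ and unbounded below for $\lambda>\gamma$.

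Barseghyan, Exner, Khrabustovskyi and Tater [1] then proved the following for $p\ge1$:

- part (a) (their Theorem 2.1);
- $\operatorname{spec}_{\rm ess}L_\gamma=[0,\infty)$ (Theorems 3.1 and 3.2);
- for $0\le\lambda<\gamma$, $\Lambda\ge0$ and $\sigma\ge3/2$, the bound (Theorem 4.1)
$$
\operatorname{tr}(\Lambda-L_\lambda)_+^\sigma\le C_{p,\sigma}X^{\sigma+1+1/p}(1+|\ln X|)+C_{p,\sigma}C_\lambda^2\,(\Lambda+C_\lambda^{2a})^{\sigma+1}, \tag{3}
$$
where $C_\lambda$ is the larger of two negative powers of $\gamma-\lambda$.

A trichotomy of the same type is stated in [2]. Exner's survey [3] presents the proofs of [1, 4], and I know of no simpler ones. The survey records that the existence of a negative eigenvalue of $L_\gamma$ is unproved, and conjectures it for all $p>1$.

### What is new

The main contribution is the proof. In [1], approximate eigenfunctions are built from $h(xy^a)$, which is adapted to one channel. Their errors are controlled by three expansions of seven or eight terms each, and by a separate comparison of $r^{2a}$ with $y^{2a}$. The lower bounds use a different method: a tuned sequence of thinning Neumann rectangles, an asymptotic lemma for truncated oscillators, and a Lieb–Thirring inequality on intervals.

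We use the function $h(xy\,r^{a-1})$ instead. It is positive on the whole plane, and it cancels both potential terms of $L_\gamma$ exactly. One three-term formula then gives all the approximate eigenfunctions, and one integration by parts gives the critical lower bound. The subcritical case follows because $L_\lambda$ is affine in $\lambda$.

The theorem also goes beyond [1] in three ways.

- It covers $0<p<1$.
- It proves that the negative eigenvalue exists.
- The bound (2) holds for all $\sigma\ge0$, has no second term, and gains a factor $(\gamma-\lambda)^\sigma$ over the first term of (3). It implies (3) because $\Lambda+1\le\gamma X$.

Several ingredients are borrowed. The WKB phase and cutoff in Section 3 are those of [1], with $r$ in place of $y$. Formula (8) is the classical ground-state representation; see, for example, [5]. Trading transverse zero-point energy for a confining potential, as in Section 5, is Simon's idea [7], and counting by squares goes back to Weyl and Courant. The proof uses no result of [1–4], only textbook facts.

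Below, $C$ denotes positive constants depending only on $p$ and on fixed cutoff functions. In Section 3 they may also depend on $\lambda$ and $\mu$.

## 2. The identity

Put $b=1+a$ and $c=4-b^2>0$, and define
$$
t=xy\,r^{a-1}=\tfrac12r^b\sin2\theta,\qquad \Phi=h(t),\qquad g(s)=s^2h''(s)+sh'(s).
$$
We have $(1-a)p=2a$, $\ \partial_rt=bt/r$ and $(\partial_\theta t)^2=r^{2b}-4t^2$. Hence, for $r>0$,
$$
|xy|^p=r^{2a}|t|^p,\qquad |\nabla t|^2=r^{2a}-\frac{c\,t^2}{r^2},\qquad \Delta t=-\frac{c\,t}{r^2}.
$$
The chain rule gives $\Delta\Phi=r^{2a}h''(t)-cr^{-2}g(t)$. By (1), the first term equals $(|xy|^p-\gamma r^{2a})\Phi$. Therefore
$$
\boxed{\,L_\gamma\Phi=\frac{c}{r^2}\,g(t)\,}\tag{4}
$$

The function $\Phi$ is $C^2$ at the origin too. Indeed, $t$ is homogeneous of degree $b$ and $h'(t)=O(|t|)$. So the first and second derivatives of $\Phi$ are $O(r^{2a+1})$ and $O(r^{2a})$ as $r\to0$.

We need two elementary properties of $h$.

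**Lemma.** *The functions $h(s)$, $sh'(s)$ and $g(s)$ are $O(e^{-|s|})$, and $g/h$ is bounded below.*

*Proof.* By evenness and continuity it suffices to consider large $s>0$, where $h''\ge4h$. There $h$ is positive, convex and square integrable, so $h'\le0$ and $h,h'\to0$. Thus $h'^2-4h^2$ is nonincreasing with limit $0$. This gives $h'\le-2h$, so $h=O(e^{-2s})$.

Since $h$ decreases, Taylor's formula and (1) give
$$
0<h(s+1)\le h(s)+h'(s)+\tfrac12(s+1)^ph(s).
$$
Hence $|h'|\le Cs^ph$. Together with (1), this proves the decay claims and shows that $g/h\ge s^{p+2}-\gamma s^2-Cs^{p+1}\to+\infty$. ∎

We also record that, for $r\ge1$,
$$
\int_0^{2\pi}e^{-2|t|}\,r\,d\theta\le8r^{-a},\qquad \int_0^{2\pi}\Phi^2\,r\,d\theta\ge r^{-a}\min_{[-1,1]}h^2. \tag{5}
$$
The first bound holds by symmetry, since $2t\ge r^b\theta$ for $0\le\theta\le\pi/4$. The second holds since $|t|\le1$ for $0\le\theta\le r^{-b}$.

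## 3. Proof of (a), and of $[0,\infty)\subset\operatorname{spec}_{\rm ess}L_\gamma$

Suppose that $\lambda>\gamma$ and $\mu\in\mathbb R$, or that $\lambda=\gamma$ and $\mu\ge0$. For large $r$, the function
$$
v(r)=\sqrt{\mu+(\lambda-\gamma)r^{2a}}
$$
is real and smooth, with $v=O(r^a)$ and $v'=O(r^{a-1})$. Let $S$ be a primitive of $v$, and fix a nonzero $\chi\in C_c^\infty(1,2)$. For large $k$ put $f(r)=\chi(r/k)e^{iS(r)}$. Then $f$ is supported in $[k,2k]$, and
$$
f=O(1),\qquad f'=O(k^a),\qquad f''+v^2f=\Big(\frac{\chi''}{k^2}+\frac{2iv\chi'}{k}+iv'\chi\Big)e^{iS}=O(k^{a-1}).
$$

Since $L_\lambda-\mu=L_\gamma-v^2$, the product rule and (4) give
$$
(L_\lambda-\mu)(f\Phi)=\frac{cf}{r^2}\,g(t)-\frac{f'}{r}\big(h(t)+2b\,t\,h'(t)\big)-(f''+v^2f)\,h(t). \tag{6}
$$
By the Lemma, each of the three terms is $O(k^{a-1}e^{-|t|})$. As $f\Phi\in C_c^2(\mathbb R^2)$, the spectral theorem and (5) yield
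$$
\operatorname{dist}(\mu,\operatorname{spec}L_\lambda)^2\le\frac{\|(L_\lambda-\mu)(f\Phi)\|^2}{\|f\Phi\|^2}
\le Ck^{2a-2}\,\frac{\int_k^{2k}r^{-a}\,dr}{\int_k^{2k}|\chi(r/k)|^2r^{-a}\,dr}. \tag{7}
$$
The last quotient does not depend on $k$, and $a<1$. Letting $k\to\infty$ gives $\mu\in\operatorname{spec}L_\lambda$.

This proves (a). It also shows that $[0,\infty)\subset\operatorname{spec}L_\gamma$. An interval has no isolated points, so $[0,\infty)\subset\operatorname{spec}_{\rm ess}L_\gamma$. ∎

## 4. Proof of the rest of (b)

**Lower bound.** Put $W=(L_\gamma\Phi)/\Phi$, a continuous function on $\mathbb R^2$. For $u\in C_c^2(\mathbb R^2)$, expanding the square and integrating the cross term by parts gives
$$
\int\Big|\nabla u-u\frac{\nabla\Phi}{\Phi}\Big|^2=\int|\nabla u|^2+\int\frac{\Delta\Phi}{\Phi}|u|^2 .
$$
Equivalently,
$$
\langle u,L_\gamma u\rangle=\int\Phi^2\,|\nabla(u/\Phi)|^2+\int W|u|^2. \tag{8}
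$$
By (4) and the Lemma, $W=cr^{-2}g(t)/h(t)\ge-Cr^{-2}$. Also, $W$ is bounded near the origin. So there is a constant $K=K(p)\ge1$ such that
$$
L_\gamma\ge-\frac{K}{1+r^2}. \tag{9}
$$

**Essential spectrum.** Multiplication by $(1+r^2)^{-1}$ is $L_\gamma$-compact. To see this, take a sequence $u_n$ bounded in the graph norm. Then $u_n$ and $\Delta u_n$ are bounded in $L^2$ on every disc. By the interior elliptic estimate and Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$. Since the multiplier vanishes at infinity, the products converge in $L^2$.

Relatively compact perturbations preserve the essential spectrum (Weyl's theorem, [6, §XIII.4]). Hence (9) gives
$$
\operatorname{spec}_{\rm ess}L_\gamma=\operatorname{spec}_{\rm ess}\Big(L_\gamma+\frac K{1+r^2}\Big)\subset[0,\infty).
$$
Section 3 gave the reverse inclusion. In particular, the negative spectrum is discrete.

**A negative eigenvalue.** On each ray off the axes, $s=|t|$ runs over $(0,\infty)$, and $dr/r=ds/(bs)$. The functions $h$ and $g(s)=s(sh')'$ are even, so
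$$
\int W\Phi^2=c\int_0^{2\pi}\!\!\int_0^\infty g(t)h(t)\,\frac{dr}r\,d\theta
=\frac{2\pi c}{b}\int_0^\infty(sh')'h\,ds
=-\frac{2\pi c}{b}\int_0^\infty s\,h'^2\,ds<0 .
$$
These integrals converge absolutely by the Lemma.

Take $u=\eta(r/k)\Phi$ in (8), where $\eta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. By the Lemma and (5), the first term of (8) is at most $Ck^{-2}\int_k^{2k}r^{-a}dr$, which tends to $0$. The second term tends to $\int W\Phi^2<0$. Thus $L_\gamma$ has negative spectrum. ∎

## 5. Proof of (c)

Put $\varepsilon=(\gamma-\lambda)/(2\gamma)\in(0,\tfrac12]$ and $U=|xy|^p+\gamma r^{2a}$. By (9), on $C_c^\infty(\mathbb R^2)$,
$$
L_\lambda=(1-\varepsilon)L_\gamma+\varepsilon(-\Delta+U)\ \ge\ \varepsilon(-\Delta+U)-K. \tag{10}
$$

Let $E=(\Lambda+K)/\varepsilon\ge1$. Tile the plane by the squares of the lattice $E^{-1/2}\mathbb Z^2$, and call a square *low* if $U<E$ somewhere on it. Let $N$ be the number of low squares.

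Suppose that $u\in C_c^\infty(\mathbb R^2)$ has mean zero on each low square. Then every square $Q$ satisfies
$$
\int_Q\big(|\nabla u|^2+U|u|^2\big)\ge E\int_Q|u|^2 .
$$
On low squares this follows from Poincaré's inequality $\int_Q|\nabla u|^2\ge\pi^2E\int_Q|u|^2$, and on the others from $U\ge E$. So (10) gives $\langle u,L_\lambda u\rangle\ge\Lambda\|u\|^2$ on a subspace of codimension at most $N$ in a core. By the min–max principle, the spectrum of $L_\lambda$ below $\Lambda$ consists of at most $N$ eigenvalues, counted with multiplicity.

To bound $N$, it suffices by symmetry to count in the first quadrant. There the minimum of $U$ on a square is attained at its lower left corner $E^{-1/2}(m,n)$, with integers $m,n\ge0$. Put $M=E^{1+1/p}$. Since $\frac12+\frac1{2a}=1+\frac1p$, a low square has
$$
mn<M\qquad\text{and}\qquad m,n\le CM .
$$
At most $CM$ such pairs have $mn=0$. The remaining pairs number at most $\sum_{1\le m\le M}M/m\le M(1+\ln M)$. As $1\le E\le2\gamma KX$, we obtain
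$$
N\le C\,X^{1+1/p}(1+|\ln X|).
$$

This is finite for every $\Lambda$, so the spectrum is purely discrete. By (10), each eigenvalue satisfies $\Lambda-\mu_j\le\Lambda+K\le K(\Lambda+1)$. The sum in (2) is therefore at most $K^\sigma(\Lambda+1)^\sigma N$, which proves (2). ∎

## 6. Remarks

1. For $p=2$ everything is explicit: $\gamma=1$, $\ t^2=x^2y^2/r$, and
$$
\Phi=e^{-x^2y^2/(2r)},\qquad(-\Delta+x^2y^2-r)\,\Phi=\frac{7}{4r^2}\,(t^4-2t^2)\,\Phi .
$$

2. The growth in $\Lambda$ in (2) is optimal. Indeed, $L_\lambda\le L_0$, and the counting function of $L_0$ has order $\Lambda^{1+1/p}\ln\Lambda$ by [8].

3. The limiting case $p=\infty$ is the Dirichlet operator $-\Delta-\frac{\pi^2}4r^2$ on $\{|xy|<1\}$. It corresponds to $c=0$, and $\Phi=\cos(\pi xy/2)$ is an exact positive solution. Formula (8) then holds with $W=0$, so this operator is nonnegative, as expected in [1, 3].
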